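\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{note*}{Note}
\newtheorem*{example*}{Example}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Cs}{$\mathrm{C}^*$}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\title{Morita equivalence of separable $\mathrm{C}^*$-algebras\\ as equivalence of ultracategories}
\author{Claude}
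\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two separable \Cs-algebras are stably isomorphic if and only if their categories of Hilbert space representations are complex-linearly equivalent as ultracategories. Equivalently, the bundles of representations over compact Hausdorff spaces form a complete Morita invariant. As an application we classify up to bi-interpretability the theories of Hilbert spaces with countably many operators, when these generate no non-zero compact operator. The imprimitivity bimodule is found by a fixed point theorem for operator fields over the state space. In general no bimodule induces the given equivalence, and for non-separable algebras the theorem is false.
\end{abstract}

\tableofcontents

\section*{Introduction}

By Morita's theorem, every equivalence between the module categories of two rings comes from a bimodule. For a \Cs-algebra $A$ the natural modules are the representations on Hilbert spaces, and here the corresponding statement fails. Rieffel showed that the category of representations remembers only the Morita class of the von Neumann algebra $A^{**}$ \cite{Rie74}; see also \cite{Bee82}. For instance, a Borel isomorphism between the interval and the circle identifies the representations of $C[0,1]$ with those of $C(\mathbb T)$. For this reason \emph{(strong) Morita equivalence} of \Cs-algebras is defined by the existence of an imprimitivity bimodule. For separable algebras it is the same as stable isomorphism, $A\otimes\mathcal K\cong B\otimes \mathcal K$ \cite{BGR77}.

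What the category lacks is a topology. Ultracategories, due to Makkai \cite{Mak87} and Lurie \cite{Lur18}, provide one in the form of an ultraproduct operation. Hamad \cite{Ham26} showed that this notion is well suited to functional analysis: left ultrafunctors from a compact Hausdorff space to Hilbert spaces, Banach spaces or \Cs-algebras are the classical bundles of these structures. Representations of $A$ have ultraproducts too, so they form an ultracategory $\Rep(A)$, which can be viewed as a non-commutative spectrum of $A$. We show that it determines the algebra up to Morita equivalence.

The morphisms of $\Rep(A)$ are the isometric intertwiners. We call a functor \emph{complex-linear} if it preserves the automorphisms $\ii\cdot 1$. We write $\Bun(A,X)$ for the category of bundles of representations of $A$ over $X$.

\begin{theorem*}[\ref{main} and \ref{stack}]
For separable \Cs-algebras $A$ and $B$ the following are equivalent:
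\begin{enumerate}
\item $A$ and $B$ are Morita equivalent.
\item There is a complex-linear equivalence of ultracategories $\Rep(A)\simeq\Rep(B)$.
\item There are complex-linear equivalences $\Bun(A,X)\simeq\Bun(B,X)$, natural in the compact Hausdorff space $X$.
\end{enumerate}
If ``complex-linear'' is omitted, then (2) and (3) hold exactly when $A$ is Morita equivalent to $B_1\oplus B_2^{\op}$ for some decomposition $B=B_1\oplus B_2$.
\end{theorem*}

The closest earlier results use more data or treat special algebras. Takesaki and Bichteler \cite{Tak67,Bic69} recover $A$ as an algebra of continuous operator fields on its representations, but they use the underlying Hilbert spaces, which our equivalences need not respect. Blecher \cite{Ble01} obtains a Morita theorem by enlarging the category to all operator modules. Landsman \cite[Theorem 4.8]{Lan00} uses representations on Hilbert modules over all \Cs-algebras, whereas condition (3) involves only commutative coefficient algebras. For algebras of continuous trace, the classification of Dixmier and Douady \cite{DD63} says in effect that the bundles of irreducible representations determine the Morita class. Our theorem extends this to all separable algebras, at the price of admitting reducible representations.

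Conceptual completeness theorems \cite{Mak87,Lur18,AH16} recover a theory up to bi-interpretation. That would not suffice here, because an interpretation between theories of representations can be non-linear. The next theorem shows that this difficulty is real.

\begin{theorem*}[\ref{exotic}, \ref{nonsep} and \ref{irred}]\leavevmode
\begin{enumerate}
\item For some separable $A$, the ultracategory $\Rep(A)$ has a complex-linear self-equivalence that is not induced by any bimodule.
\item There are non-separable unital \Cs-algebras that satisfy condition (2) above and are not Morita equivalent.
\item There are separable \Cs-algebras that have the same bundles of irreducible representations and are not Morita equivalent.
\end{enumerate}
\end{theorem*}

\subsection*{Outline of results and methodology}

Section~\ref{s1} contains the definitions and the results that we quote. In section~\ref{s2} we show that any equivalence extends real-linearly to all bounded intertwiners, and we reduce to the complex-linear case.

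\subsubsection*{Passing from weak closures to \Cs-algebras}

The main new tool is Theorem~\ref{fixed}. Consider the direct sum of the GNS representations of a sequence of states, as the sequence varies, and countably many continuous operator fields with values in the weak closures. Then at some parameter all of these fields take their values in the \Cs-algebra itself. To prove this, we approximate the fields strongly by elements of the algebra, continuously in the parameter. At a suitable fixed point, the states at which we approximated are also the states at which the differences of successive approximants attain their norms. There the approximants converge in norm.

\subsubsection*{Constructing the bimodule}

By Hamad's theorem, an equivalence $F$ carries bundles to bundles. In section~\ref{s4} we show that there are many continuous fields of operators $H\to F(H)$ that are compatible with endomorphisms. Their values at a fixed point span an imprimitivity bimodule.

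\subsubsection*{Applications and non-examples}

Section~\ref{s5} treats bundles and bi-interpretability. For example, for irrational $\theta$, the theory of two unitaries with $UV=e^{2\pi\ii\theta}VU$ remembers exactly the $\mathrm{GL}_2(\mathbb Z)$-orbit of $\theta$. Section~\ref{s6} contains the three counterexamples.

\section{Preliminary constructions}\label{s1}

\subsection*{The ultracategory of representations}

Representations are non-degenerate, and the zero representation is allowed. We write $\Hom_A(H,K)$ for the space of bounded intertwiners, and call an isometric intertwiner an \emph{embedding}. The category $\Rep(A)$ has the embeddings as its morphisms, and $\Hilb=\Rep(\CC)$. We put $\omega_\xi(a)=\langle a\xi,\xi\rangle$, and we write $Q(A)$ for the weak$^*$ compact convex set of positive functionals of norm at most $1$.

Let $\mu$ be an ultrafilter on $I$. The algebra $A$ acts on the Hilbert space ultraproduct $\prod_\mu H_i$ of a family of representations, and we define
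\[
\int_I H_i\,d\mu=\overline{\operatorname{span}}\ A\cdot\textstyle\prod_\mu H_i .
\]
For unital $A$ this is all of $\prod_\mu H_i$. For the corresponding construction for groups, see \cite{BG21}. A bounded family of intertwiners $T_i$ induces an intertwiner $\int T_i\,d\mu$. Together with the Fubini embeddings
\[
\Delta:\int_T H_t\,d\Big(\int_S\nu_s\,d\mu\Big)\to\int_S\int_T H_t\,d\nu_s\,d\mu,\qquad (\xi_t)_t\mapsto((\xi_t)_t)_s ,
\]
these ultraproducts make $\Rep(A)$ an ultracategory in the sense of \cite{Lur18}.

\begin{definition}
A \emph{left ultrafunctor} is a functor $F$ together with morphisms $\sigma_\mu:F(\int H_i\,d\mu)\to\int F(H_i)\,d\mu$ that are natural in the family, reduce to the identity for principal $\mu$, and satisfy
\begin{equation}\label{fubini}
\Delta\circ\sigma_{\int\nu_s d\mu}=\Big(\int\sigma_{\nu_s}d\mu\Big)\circ\sigma_\mu\circ F(\Delta).
\end{equation}
It is an \emph{equivalence of ultracategories} if $F$ is an equivalence of categories and every $\sigma_\mu$ is invertible.
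\end{definition}

In the latter case a quasi-inverse $G$ inherits the same structure, and the isomorphisms $FG\cong\mathrm{id}$ and $GF\cong\mathrm{id}$ respect it.

\begin{example*}
Let $E$ be a $B$--$A$ imprimitivity bimodule. Then $E\otimes_A-$ is a complex-linear equivalence of ultracategories, with $\sigma_\mu(e\otimes(\xi_i))=(e\otimes\xi_i)$. This map is clearly isometric. It is onto because the inner products ${}_B\langle e,e'\rangle$ span a dense subspace of $B$, and such an element sends any bounded family in $E\otimes_AH_i$ to one of the form $(e\otimes\xi_i)$ with $(\xi_i)\in\int H_i\,d\mu$.

Passing to the conjugate Hilbert space, with $b\cdot\bar\xi=\overline{b^*\xi}$, is an equivalence of ultracategories $\Rep(B)\simeq\Rep(B^{\op})$ that sends $\ii\cdot1$ to $-\ii\cdot 1$.
\end{example*}

\subsection*{Bundles of representations}

Base spaces are compact Hausdorff. A \emph{Hilbert bundle} $H=(H_x)_{x\in X}$ is a continuous field of Hilbert spaces \cite{DD63}; in particular every vector lies on a continuous section. If $x_i\to x$ along $\mu$, we have the isometric \emph{comparison map}
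\[
\iota:H_x\to\textstyle\prod_\mu H_{x_i},\qquad \xi(x)\mapsto(\xi(x_i))\quad(\xi\text{ a continuous section}).
\]
A bounded family $\zeta_i\in H_{x_i}$ converges to $\zeta\in H_x$ exactly when $\iota\zeta=(\zeta_i)$. We regard $X$ as an ultracategory with only identity morphisms, whose ultraproducts are limits.

\begin{theorem}[{Hamad \cite[Theorem 6.1 and sections 8.1, 8.3]{Ham26}}]\label{hamad}
Taking fibres and comparison maps is an equivalence from the category of Hilbert bundles over $X$ to the category of left ultrafunctors $X\to\Hilb$.
\end{theorem}

The existence of enough sections in this statement is the theorem of Douady and dal Soglio-H\'erault \cite[Appendix]{Fel77}.

A uniformly bounded field of operators $T(x):H_x\to K_x$ is \emph{continuous} if it sends continuous sections to continuous sections, or equivalently if it commutes with the comparison maps. It suffices to check this on a \emph{total} set of continuous sections, meaning a set whose values span a dense subspace of each fibre. A bundle is \emph{separable} if it has a countable total set.

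\begin{definition}
A \emph{bundle of representations} of $A$ is a Hilbert bundle with a representation of $A$ on each fibre, such that each $a\in A$ acts as a continuous field. With the continuous fields of embeddings as morphisms, these form the category $\Bun(A,X)$.
\end{definition}

Continuity of the action says that the comparison maps are equivariant, and in that case they take values in $\int H_{x_i}d\mu$. So Theorem~\ref{hamad} identifies $\Bun(A,X)$ with the category of left ultrafunctors $X\to\Rep(A)$. A left ultrafunctor $F:\Rep(A)\to\Rep(B)$ therefore sends a bundle $H$ to a bundle $FH$, with fibres $F(H_x)$ and comparison maps $\sigma_\mu\circ F(\iota)$. This operation is functorial and commutes with pullback. In particular it preserves constant bundles.

The \emph{GNS bundle} $\Gamma^A$ over $Q(A)$ has as its fibre at $\varphi$ the GNS representation $\Gamma^A_\varphi$, with cyclic vector $\gamma_\varphi$. Its topology is given by the total set of sections $\varphi\mapsto a\gamma_\varphi$, $a\in A$. It is separable if $A$ is. The section $\varphi\mapsto\gamma_\varphi$ need not be continuous when $A$ has no unit.

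\subsection*{Three classical theorems}

\begin{itemize}
\item \emph{Fixed points} \cite{Fan52,Gli52}. Let $X$ be a non-empty compact convex subset of a locally convex Hausdorff space. If $\Phi$ assigns a non-empty convex subset of $X$ to each point of $X$ and has closed graph, then $x\in\Phi(x)$ for some $x$.
\item \emph{Selections} \cite[Lemma 5.2]{Mic56}. Let $\Psi$ be a lower semi-continuous map from a metrisable space to the non-empty closed convex subsets of a separable Banach space. Then $\Psi$ has a sequence of continuous selections whose values are dense in $\Psi(x)$ for every $x$.
\item \emph{Stabilisation} \cite{DD63,Kas80}. A separable Hilbert bundle over $X$ embeds isometrically in $X\times\ell^2$. Its continuous sections are then those sections that are continuous as functions $X\to\ell^2$.
\end{itemize}

\section{Recovering the linear structure}\label{s2}

For the application to model theory we allow certain subcategories.

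\begin{definition}
A non-empty full subcategory of $\Rep(A)$ is \emph{absorbing} if it is closed under ultraproducts and contains every representation into which one of its objects embeds.
\end{definition}

\begin{proposition}\label{linear}
Every equivalence of ultracategories $F:\mathcal M\to\mathcal N$ between absorbing subcategories of $\Rep(A)$ and $\Rep(B)$ extends to an equivalence of ultracategories $\Rep(A)\to\Rep(B)$. It extends further to a $*$-preserving functor on bounded intertwiners, which is a real-linear isometric bijection on each $\Hom$ space. The maps $\sigma_\mu$ are natural for all bounded families of intertwiners.
\end{proposition}

\begin{proof}
Until the last step, all representations of $A$ lie in $\mathcal M$.

\emph{Contractions.} Call two pairs of embeddings $H\xrightarrow{f}L\xleftarrow{g}K$ and $H\xrightarrow{f'}L'\xleftarrow{g'}K$ \emph{compatible} if there are embeddings $h:L\to P$ and $h':L'\to P$ with $hf=h'f'$ and $hg=h'g'$. This happens if and only if $g^*f=g'^*f'$. Necessity is clear. Conversely, this equality makes $f\xi+g\eta\mapsto f'\xi+g'\eta$ a unitary between subrepresentations $L_0\subseteq L$ and $L_0'\subseteq L'$, and we can take $P=L\oplus(L'\ominus L_0')$.

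Every contraction $T\in\Hom_A(H,K)$ has the form $g^*f$: take $L=K\oplus H$, $f\xi=(T\xi,(1-T^*T)^{1/2}\xi)$ and $g\eta=(\eta,0)$. An equivalence preserves and reflects compatibility. Hence
\[
F(g^*f)=F(g)^*F(f)
\]
is a well-defined bijection between the unit balls of the $\Hom$ spaces. It preserves adjoints and agrees with $F$ on embeddings.

\emph{Direct sums.} The only contraction $T$ with $Tu=T$ for all unitaries $u\in\End_A(H)$ is $0$. Since $F(Tu)=F(T)F(u)$, we get $F(0)=0$, so $F$ preserves orthogonality of embeddings. Two orthogonal embeddings span their common target if and only if every embedding through which both factor is invertible. Thus $F$ preserves finite orthogonal direct sums.

\emph{Composition.} Let $T=g^*f$ and $S=l^*k$, where $g:K\to L$ and $k:K\to L'$. After enlarging $L$ and $L'$, we may assume that $L=K\oplus L_1$ and $L'=K\oplus L_2$ with $L_1,L_2\in\mathcal M$. Let $h,h'$ be their inclusions into $K\oplus L_1\oplus L_2$. Then $h'^*h=kg^*$. Also $F(h')^*F(h)=F(k)F(g)^*$, because both sides restrict to $F(k)$ on $F(K)$ and to $0$ on $F(L_1)$. Since $ST=(h'l)^*(hf)$, it follows that $F(ST)=F(S)F(T)$.

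\emph{Addition.} Let $\delta:H\to H\oplus H$ be the embedding $\xi\mapsto2^{-1/2}(\xi,\xi)$. Both components of $F(\delta)$ equal $c=F(2^{-1/4}1)^*F(2^{-1/4}1)\geq0$. As $F(\delta)$ is an isometry, $2c^2=1$, and so $F(\delta)=\delta$. Now $(S+T)/2=\delta^*(S\oplus T)\delta$, so $F$ preserves midpoints. It therefore extends from the unit balls to additive maps on the $\Hom$ spaces. These are bounded, hence real-linear, and they are isometric because they are bijective on unit balls.

The unitaries $\sigma_\mu$ are natural for families of embeddings, hence for their adjoints, hence for all bounded families.

\emph{Extension to $\Rep(A)$.} For each representation $H$ choose an embedding $j_H$ into an object of $\mathcal M$, taking the identity when $H\in\mathcal M$. Let $F(H)$ be the range of the projection $F(j_Hj_H^*)$. For $T:H\to K$, let $F(T)$ be the restriction of $F(j_KTj_H^*)$. This functor is fully faithful, and it is essentially surjective because every representation of $B$ is a summand of an object of $\mathcal N$. By naturality, $\sigma_\mu$ restricts to a natural unitary for each family of such summands. Its axioms are equalities of natural transformations, so they pass to summands as well.
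\end{proof}

\begin{proposition}\label{complex}
Let $F:\Rep(A)\to\Rep(B)$ be an equivalence of ultracategories. There is a decomposition $B=B_1\oplus B_2$ such that $F$, followed by conjugation on the second summand, is a complex-linear equivalence $\Rep(A)\to\Rep(B_1\oplus B_2^{\op})$.
\end{proposition}

\begin{proof}
The operators $F(\ii\cdot1)$ define a natural unitary automorphism $J$ of the identity functor of $\Rep(B)$, with $J^2=-1$. So $p=(1-\ii J)/2$ is a natural projection, that is, a central projection of $B^{**}$. By naturality of $\sigma_\mu$, it acts on $\int K_i\,d\mu$ as the ultraproduct of its actions on the $K_i$. It therefore commutes with comparison maps, and is a continuous field on every bundle.

In particular, for $b\in B$ the function $\psi\mapsto\psi(pb^*b)=\|pb\gamma_\psi\|^2$ is continuous on $Q(B)$. An element of $B^{**}$ that is continuous on $Q(B)$ lies in $B$ \cite[Theorem 3.10.3]{Ped79}. Hence $pB\subseteq B$. Put $B_1=pB$ and $B_2=(1-p)B$. Then $J=\ii$ on representations of $B_1$, and $J=-\ii$ on those of $B_2$.
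\end{proof}

\section{A fixed point theorem for operator fields}\label{s3}

Let $C\neq0$ be a separable \Cs-algebra and let $X=Q(C)^{\NN}$, with points $x=(x_j)_{j\in\NN}$. Let $L$ be a separable bundle of representations $\pi_x$ of $C$ over $X$. Suppose that we are given vectors $\gamma_j(x)\in L_x$ such that
\begin{equation}\label{taut}
\omega_{\gamma_j(x)}=x_j,\quad\text{and the section }c\gamma_j\text{ is continuous for every }c\in C.
\end{equation}

\begin{theorem}\label{fixed}
Let $T_1,T_2,\dots$ be continuous fields of operators on $L$ such that:
\begin{enumerate}
\item $T_k(x)\in\pi_x(C)''$ for all $k$ and $x$;
\item the sections $T_k\gamma_j$ are continuous;
\item $\bigcap_k\ker T_k(x)=0$ for all $x$.
\end{enumerate}
Then there are $x\in X$ and $t_1,t_2,\ldots\in C$ such that $\pi_x$ is faithful, $T_k(x)=\pi_x(t_k)$ for every $k$, and no state of $C$ vanishes on all the elements $t_k^*t_k$.
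\end{theorem}

\begin{proof}
Reserve pairwise distinct coordinates $j_0$, $j(k,n)$ for $k\geq1$, $n\geq0$, and $j'(m)$ for $m\geq1$. Let $\zeta_1,\zeta_2,\dots$ be a total sequence of continuous sections. For $k,n\geq1$ put
\[
S_{k,n}=\{\zeta_1,\dots,\zeta_n,\ \gamma_{j(k,n-1)},\ \gamma_{j(k,n)}\}.
\]

\emph{Continuous approximants.} Fix $k$ and $n$. By the bicommutant theorem, for each $x$ there is $c\in C$ with $\|(\pi_x(c)-T_k(x))\xi(x)\|<2^{-n}$ for all $\xi\in S_{k,n}$. The sections $c\xi$ and $T_k\xi$ are continuous, so the same $c$ works on a neighbourhood of $x$. A finite partition of unity now gives a norm continuous map $c_{k,n}:X\to C$ with
\begin{equation}\label{approx}
\|(\pi_x(c_{k,n}(x))-T_k(x))\,\xi(x)\|<2^{-n}\qquad(x\in X,\ \xi\in S_{k,n}).
\end{equation}
Put $d_{k,n}=c_{k,n+1}-c_{k,n}$. Let $r_n$ be the radial retraction of $C$ onto its closed ball of radius $2^{1-n}$, and define
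\[
t_k(x)=c_{k,1}(x)+\sum_{n\geq1}r_n(d_{k,n}(x)),\qquad e(x)=\sum_{k\geq1}\lambda_k\,t_k(x)^*t_k(x),
\]
where $\lambda_k=2^{-k}(1+\sup_x\|t_k(x)\|^2)^{-1}$. Both series converge uniformly, so $t_k$ and $e$ are norm continuous.

\emph{The fixed point.} Choose a faithful state $\varphi_0$ of $C$ and a strictly positive element $h\in C$ of norm one. The sets $Q_m=\{\varphi\in Q(C):\varphi(h)\geq1/m\}$ are non-empty, compact and convex, and every state lies in one of them. Let $\Phi(x)$ be the set of $y\in X$ such that
\begin{itemize}
\item $y_{j_0}=\varphi_0$;
\item $y_{j(k,n)}\big(d_{k,n}(x)^*d_{k,n}(x)\big)=\|d_{k,n}(x)\|^2$ for all $k,n\geq1$;
\item for all $m$, we have $y_{j'(m)}\in Q_m$ and $y_{j'(m)}(e(x))\leq\varphi(e(x))$ for every $\varphi\in Q_m$.
\end{itemize}
The conditions concern distinct coordinates, and each defines a non-empty convex set. So $\Phi(x)$ is non-empty and convex. The graph of $\Phi$ is closed, because $(\varphi,c)\mapsto\varphi(c)$ is jointly continuous on $Q(C)\times C$. Hence there is a point $x\in\Phi(x)$.

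\emph{Conclusion.} At this point $\varphi_0$ is a vector state of $\pi_x$, so $\pi_x$ is faithful. The section $\gamma_{j(k,n)}$ belongs to both $S_{k,n}$ and $S_{k,n+1}$. By \eqref{taut} and \eqref{approx},
\[
\|d_{k,n}(x)\|=\|\pi_x(d_{k,n}(x))\,\gamma_{j(k,n)}(x)\|<2^{-n}+2^{-n-1}<2^{1-n}.
\]
The retractions therefore have no effect, and $c_{k,n}(x)\to t_k:=t_k(x)$ in norm. By \eqref{approx}, the operators $\pi_x(t_k)$ and $T_k(x)$ agree on every $\zeta_l(x)$, so they are equal.

Finally, $\gamma_{j'(m)}(x)\neq0$ because $x_{j'(m)}(h)\geq1/m$. For $\varphi\in Q_m$, hypothesis (3) gives
\[
\sum_k\lambda_k\varphi(t_k^*t_k)=\varphi(e(x))\geq x_{j'(m)}(e(x))=\sum_k\lambda_k\|T_k(x)\gamma_{j'(m)}(x)\|^2>0.\qedhere
\]
\end{proof}

\begin{note*}
Glicksberg's theorem is also applied to a face-valued map on a state space in \cite{PI26}, for a different purpose.
\end{note*}

\section{The bimodule}\label{s4}

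In this section $A$ and $B$ are separable. We fix a complex-linear equivalence of ultracategories $F:\Rep(A)\to\Rep(B)$, with quasi-inverse $G$. By Proposition~\ref{linear}, each map $F:\End_A(H)\to\End_B(FH)$ is a $*$-isomorphism of von Neumann algebras. In particular it is normal.

\subsection{Separability}

\begin{lemma}\label{separable}
The functors $F$ and $G$ send separable bundles to separable bundles.
\end{lemma}

\begin{proof}
By symmetry we treat $F$. For $\xi$ in the unit ball of a representation $H$ of $A$, let $j_\xi:\Gamma^A_{\omega_\xi}\to H$ be the embedding that sends the cyclic vector to $\xi$. For a continuous section $s$ of $F\Gamma^A$, put
\[
s[\xi]=F(j_\xi)\,s(\omega_\xi)\in F(H).
\]
This construction has three properties.
\begin{enumerate}
\item[(a)] We have $s[f\xi]=F(f)s[\xi]$ for every embedding $f$.
\item[(b)] If $\xi$ is a continuous section of a bundle $H$, of norm at most $1$, then $s[\xi]$ is a continuous section of $FH$. Indeed, $x\mapsto\omega_{\xi(x)}$ is continuous, and the $j_{\xi(x)}$ form a morphism from the pullback of $\Gamma^A$ to $H$, to which we apply $F$. Taking a constant bundle over $\NN\cup\{\infty\}$, we also see that $\xi\mapsto s[\xi]$ is norm continuous on the unit ball of each representation.
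\item[(c)] The vectors $s[\xi]$ span a dense subspace of $F(H)$. Indeed, write $1=\sum p_\alpha$, where the $p_\alpha\in\End_A(H)$ are projections with cyclic ranges. Then $1=\sum F(p_\alpha)$, and every vector in the range of $F(p_\alpha)$ has the form $s[\xi]$.
\end{enumerate}

Apply this to the bundle $G\Gamma^B$ over $Q(B)$, and identify $FG\Gamma^B$ with $\Gamma^B$. Let $b\in B$ and $n\geq1$. By (b) and (c), each point of $Q(B)$ has a neighbourhood on which the section $\psi\mapsto b\gamma_\psi$ is within $1/n$ of a finite sum of sections $s[\xi]$. By compactness, finitely many $s$ suffice for all of $Q(B)$. Let $n$ vary, and let $b$ run over a countable dense set. We obtain a countable set $\Sigma$ of sections of $F\Gamma^A$ such that the vectors $s[\xi]$ with $s\in\Sigma$ span a dense subspace of every $FG\Gamma^B_\psi$.

For any representation $H$, the space $F(H)$ is spanned by the ranges of the embeddings $FG\Gamma^B_\psi\to F(H)$, and each of these has the form $F(f)$. By (a), property (c) remains true with $s$ restricted to $\Sigma$.

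Now let $H$ be a separable bundle. Choose a countable set $\Xi$ of continuous sections of norm at most $1$ whose values are dense in the unit ball of every fibre. By (b), the sections $s[\xi]$ with $s\in\Sigma$ and $\xi\in\Xi$ are continuous and total in $FH$.
\end{proof}

\subsection{Continuous fields of operators from $H$ to $FH$}

For a representation $H$ of $A$, define
\[
V(H)=\{v:H\to F(H)\text{ bounded linear}\ :\ vT=F(T)v\text{ for all }T\in\End_A(H)\}.
\]
This is a weakly closed $B$--$A$-bimodule. If $v,w\in V(H)$, then $v^*w$ commutes with $\End_A(H)$ and $vw^*$ commutes with $\End_B(FH)$. So these operators lie in the weak closures of $A$ and of $B$ respectively. Moreover
\begin{equation}\label{kernels}
\bigcap_{v\in V(H)}\ker v=0,\qquad\bigcap_{v\in V(H)}\ker v^*=0.
\end{equation}
To see this, let $0\neq\xi\in H$. By normality there are $\eta_n\in F(H)$ with $\langle T\xi,\xi\rangle=\sum_n\langle F(T)\eta_n,\eta_n\rangle$ for all $T\in\End_A(H)$. Choose $\eta_n\neq0$. The contraction $T\xi\mapsto F(T)\eta_n$, extended by zero on the orthogonal complement of its domain, belongs to $V(H)$ and does not vanish on $\xi$. The second equality is symmetric.

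The next two lemmas show that $V(H)$ varies lower semi-continuously with $H$. This is similar in spirit to the continuity of the commutant in the Effros--Mar\'echal topology \cite{HW98}.

\begin{lemma}\label{perturb}
Let $N$ be a \Cs-algebra of operators on a Hilbert space $L$, containing $1$. Let $\xi,\eta\in L$ satisfy $\|\omega_\xi-\omega_\eta\|\leq\epsilon$ as functionals on $N$. Then there is a contraction $m\in N'$ with $\|m\xi-\eta\|\leq\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Let $(Z,\zeta)$ be the GNS representation of the positive part of $\omega_\eta-\omega_\xi$. Then $\|\zeta\|^2\leq\epsilon$ and $\omega_\eta\leq\omega_{\xi\oplus\zeta}$. Hence $S(\xi\oplus\zeta)\mapsto S\eta$, for $S\in N$, extends to a contractive intertwiner $L\oplus Z\to L$. Let $m$ be its restriction to $L$.
\end{proof}

\begin{lemma}\label{lsc}
Let $H$ be a bundle of representations of $A$, and let $x_i\to x$ along $\mu$. Let $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$ be continuous sections of $H$ and $FH$ respectively. For each contraction $v\in V(H_x)$ there are contractions $v_i\in V(H_{x_i})$ such that, along $\mu$,
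\[
v_i\xi_l(x_i)\to v\xi_l(x)\quad\text{and}\quad v_i^*\eta_l(x_i)\to v^*\eta_l(x)\qquad(1\leq l\leq n).
\]
\end{lemma}

\begin{proof}
Let $L=H\oplus FH$. For each base point $y$, let $N_y$ be the algebra of operators $\widetilde T=T\oplus F(T)$ on $L_y$, with $T\in\End_A(H_y)$. The operator
\[
u=\begin{pmatrix}(1-v^*v)^{1/2}&-v^*\\ v&(1-vv^*)^{1/2}\end{pmatrix}
\]
is a unitary in $N_x'$.

Let $T_i\in\End_A(H_{x_i})$ be any bounded family, and put $T=\iota^*(\int T_i\,d\mu)\iota\in\End_A(H_x)$. The comparison map of $FH$ is $\kappa=\sigma_\mu F(\iota)$. Naturality of $\sigma_\mu$ gives $\kappa^*(\int F(T_i)\,d\mu)\kappa=F(T)$. Therefore
\begin{equation}\label{limit}
\lim_\mu\langle\widetilde T_i\alpha(x_i),\alpha'(x_i)\rangle=\langle\widetilde T\alpha(x),\alpha'(x)\rangle
\end{equation}
for all continuous sections $\alpha,\alpha'$ of $L$.

Let $\alpha_1,\dots,\alpha_r$ be continuous sections of $L$, and choose continuous sections $\beta_l$ with $\beta_l(x)=u\alpha_l(x)$. Since $u$ is unitary and commutes with $\widetilde T$, the limit \eqref{limit} is the same for the pair $(\alpha_l,\alpha_{l'})$ as for the pair $(\beta_l,\beta_{l'})$. This holds for every bounded family $T_i$. Hence the vectors $(\alpha_l(x_i))_l$ and $(\beta_l(x_i))_l$ of $L_{x_i}^r$ define functionals on $M_r(N_{x_i})$ whose difference tends to zero in norm along $\mu$. The commutant of $M_r(N_{x_i})$ is $N_{x_i}'$, acting diagonally. Lemma~\ref{perturb} thus gives contractions $m_i\in N_{x_i}'$ with
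\[
m_i\alpha_l(x_i)\to u\alpha_l(x)\qquad(1\leq l\leq r).
\]

Take for the $\alpha_l$ the sections $\xi_l$, together with continuous sections $\theta_l$ satisfying $\theta_l(x)=u^*\eta_l(x)$. Then $m_i\xi_l(x_i)\to u\xi_l(x)$ and $m_i\theta_l(x_i)\to\eta_l(x)$. Evaluating all sections at $x_i$, we also have
\[
\|m_i^*\eta_l-\theta_l\|^2\leq\|\eta_l\|^2-2\operatorname{Re}\langle\eta_l,m_i\theta_l\rangle+\|\theta_l\|^2\to0,
\]
so $m_i^*\eta_l(x_i)\to u^*\eta_l(x)$. Let $v_i$ be the lower left corner of $m_i$.
\end{proof}

\begin{proposition}\label{sections}
Let $H$ be a separable bundle of representations of $A$ over a compact metrisable space $X$. There is a sequence of fields of contractions $v_k(x)\in V(H_x)$ such that $v_k$ and $v_k^*$ are continuous, and the $v_k(x)$ are $*$-strongly dense in the unit ball of $V(H_x)$ for every $x$.
\end{proposition}

\begin{proof}
By Lemma~\ref{separable}, the bundle $FH$ is separable. Embed $H$ and $FH$ in $X\times\ell^2$, and choose total sequences $\xi_l$ and $\eta_l$ of continuous sections, of norm at most $2^{-l}$. Put
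\[
\Psi(x)=\big\{(v\xi_l(x),v^*\eta_l(x))_l\ :\ v\in V(H_x),\ \|v\|\leq1\big\}\subseteq\bigoplus_l(\ell^2\oplus\ell^2).
\]
This set is the image of a weakly compact ball under an injective, real-linear, weakly continuous map. So it is non-empty, closed and convex. Its norm topology corresponds to the $*$-strong topology on the ball.

Lemma~\ref{lsc} controls finitely many coordinates, and the remaining ones are uniformly small. Hence $\Psi$ is lower semi-continuous. Michael's theorem gives continuous selections that are dense in each $\Psi(x)$. The corresponding fields $v_k$ and $v_k^*$ send total sets to continuous sections, so they are continuous.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $A$ and $B$ be separable \Cs-algebras.
\begin{enumerate}
\item There is a complex-linear equivalence of ultracategories $F:\Rep(A)\to\Rep(B)$ if and only if $A$ and $B$ are Morita equivalent.
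\item Given such an $F$ and a separable representation $H_0$ of $A$, there are an imprimitivity bimodule $E$ and a unitary intertwiner $E\otimes_AH_0\to F(H_0)$ that carries $1\otimes T$ to $F(T)$ for all $T\in\End_A(H_0)$.
\item The ultracategories $\Rep(A)$ and $\Rep(B)$ are equivalent if and only if $A$ is Morita equivalent to $B_1\oplus B_2^{\op}$ for some decomposition $B=B_1\oplus B_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' directions are given by the example in section~\ref{s1}, and the rest of (3) follows from (1) and Proposition~\ref{complex}. It remains to prove (2). We may assume that $A$ and $B$ are non-zero.

Let $C=A\oplus B$ and $X=Q(C)^{\NN}$. For $x\in X$, let $\varphi_j$ and $\psi_j$ be the restrictions of $x_j$ to $A$ and $B$. Define a bundle of representations of $A$ over $X$ by
\[
H_x=H_0\ \oplus\ \bigoplus_j\Gamma^A_{\varphi_j}\ \oplus\ G\Big(\bigoplus_j\Gamma^B_{\psi_j}\Big).
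\]
By Lemma~\ref{separable}, both $H$ and $FH$ are separable. Since $FG\cong\mathrm{id}$, the bundle $\bigoplus_j\Gamma^B_{\psi_j}$ embeds in $FH$. Let $C$ act on $L=H\oplus FH$ through $A$ on the first summand and through $B$ on the second. The vectors $\gamma_j(x)=\gamma_{\varphi_j}\oplus\gamma_{\psi_j}$ then satisfy \eqref{taut}.

Take fields $v_k$ as in Proposition~\ref{sections}, and countable dense sets $A_0\subseteq A$ and $B_0\subseteq B$. Let $\mathcal W$ be the set of fields $bv_ka$, with $a\in A_0$, $b\in B_0$ and $k\geq1$. We check that the countably many continuous fields
\[
w^*w'\oplus0\quad\text{and}\quad0\oplus ww'^*\qquad(w,w'\in\mathcal W)
\]
satisfy the hypotheses of Theorem~\ref{fixed}.

Their values lie in $\pi_x(C)''$, which is the direct sum of the weak closures of $A$ and $B$. Each is a product of a continuous field with an element of $C$ on the right, so it sends $\gamma_j$ to a continuous section. For the third hypothesis, suppose that $w(x)\xi=0$ for all $w\in\mathcal W$. By density and non-degeneracy, $va\xi=0$ for all $v\in V(H_x)$ and $a\in A$. So $\xi=0$ by \eqref{kernels}. The same argument applies to the adjoints $w(x)^*$.

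Let $x$ be the point given by Theorem~\ref{fixed}. Identify $A$ and $B$ with their faithful images on $H_x$ and $F(H_x)$. Let $E$ be the norm closed linear span of the operators $w(x)$, $w\in\mathcal W$. This is also the closed span of the sets $Bv_k(x)A$, so it is a $B$--$A$-bimodule. The theorem gives
\[
E^*E\subseteq A,\qquad EE^*\subseteq B.
\]
The closed spans of $E^*E$ and $EE^*$ are ideals. No state of $C$ vanishes on their direct sum, so they equal $A$ and $B$. Thus $E$ is an imprimitivity bimodule.

The map $e\otimes\xi\mapsto e\xi$ is an isometric intertwiner $E\otimes_AH_x\to F(H_x)$. It is onto because $EE^*$ acts non-degenerately, and it carries $1\otimes T$ to $F(T)$ because $E\subseteq V(H_x)$. Compressing by the projection onto $H_0$ proves (2).
\end{proof}

\section{Applications}\label{s5}

\subsection{Bundles of representations}

An equivalence $\Bun(A,X)\simeq\Bun(B,X)$ that is \emph{natural in $X$} means an equivalence of the corresponding fibred categories over compact Hausdorff spaces.

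\begin{theorem}\label{stack}
Such a natural equivalence exists if and only if $\Rep(A)$ and $\Rep(B)$ are equivalent ultracategories. The same holds for complex-linear equivalences.
\end{theorem}

\begin{proof}
The ``if'' direction was explained in section~\ref{s1}. For the converse we use Stone--\v{C}ech compactifications, as in \cite[section 4]{Lur18}. Let $F_X$ be the given functors, and let $F$ be the one over a point. The fibres of $F_X(H)$ are identified with the $F(H_x)$.

A family $(H_t)_{t\in T}$ defines a bundle $H^\beta$ over $\beta T$, with fibre $\int H_t\,d\nu$ at $\nu$. A total set of sections is given by the families $(a\xi_t)_t$, with $a\in A$ and $(\xi_t)$ bounded. Define
\[
\sigma_\nu:F\Big(\int H_t\,d\nu\Big)\to\int F(H_t)\,d\nu
\]
to be the comparison map of $F_{\beta T}(H^\beta)$ for the convergence $t\to\nu$. It is natural in the family, and it is the identity for principal $\nu$.

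Let $H$ be any bundle over $X$, and let $x_i\to x$ along $\mu$. Extend $i\mapsto x_i$ to $g:\beta I\to X$. The comparison maps of $H$ form a morphism $g^*H\to(H_{x_i})^\beta$, which is the identity over $I$. Its image under $F_{\beta I}$ commutes with comparison maps. This says that the comparison map of $F_X(H)$ is $\sigma_\mu\circ F(\iota)$.

Apply this to $H^\beta$ and the convergence $\nu_s\to\int\nu_s\,d\mu$, for which $\iota=\Delta$. The Fubini identity of the bundle $F_{\beta T}(H^\beta)$ becomes \eqref{fubini}. So $F$ is a left ultrafunctor, and it induces all the $F_X$. The same holds for the quasi-inverse $G$. The natural isomorphisms $F_XG_X\cong\mathrm{id}$ show that $\sigma^F_\mu\circ F(\sigma^G_\mu)$ is unitary. Since $G$ is essentially surjective, every $\sigma^F_\mu$ is onto.
\end{proof}

\subsection{Bi-interpretability of Hilbert spaces with operators}

Consider a non-zero complex Hilbert space expanded by countably many bounded operators and their adjoints. Suppose that the unital \Cs-algebra $A$ which they generate contains no non-zero compact operator. Every element of $A$ is definable, so up to a definitional expansion we may name them all. We use two results from \cite[sections 2 and 4]{Arg13}, the first due to Henson. The models of the resulting complete continuous theory $\mathbb T_A$ are the representations in which every non-zero element of $A$ has infinite rank. Also, $\mathbb T_A$ has quantifier elimination.

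\begin{theorem}
Let $A$ and $B$ be separable and unital. The theories $\mathbb T_A$ and $\mathbb T_B$ are bi-interpretable if and only if $A$ is Morita equivalent to $B_1\oplus B_2^{\op}$ for some decomposition $B=B_1\oplus B_2$.
\end{theorem}

\begin{proof}
By the quoted results, the models of $\mathbb T_A$ with elementary embeddings form an absorbing subcategory of $\Rep(A)$. Imaginary sorts commute with ultraproducts by {\L}o\'s's theorem. So a bi-interpretation induces an equivalence between the ultracategories of models. Proposition~\ref{linear} and Theorem~\ref{main} give the conclusion.

Conversely, conjugating the complex structure on a central summand is a definitional change. So we may assume that $B=qM_r(A)q$ for a full projection $q$. Then $H\mapsto qH^r$ interprets $\mathbb T_B$ in $\mathbb T_A$, because a non-zero matrix over $A$ has an entry of infinite rank. The inverse functor has the same form. The isomorphisms between the two composites and the identities are given by finite matrices over $A$ and $B$, so they are definable.
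\end{proof}

In particular, the groups $K_0(A)$ and $K_1(A)$ are invariants of $\mathbb T_A$ under bi-interpretation.

\begin{example*}
Let $\theta$ be irrational. Two unitaries on a non-zero Hilbert space with $UV=e^{2\pi\ii\theta}VU$ generate the rotation algebra $A_\theta$. This algebra is simple, infinite-dimensional and isomorphic to its opposite. The algebras $A_\theta$ and $A_{\theta'}$ are Morita equivalent exactly when $\theta$ and $\theta'$ lie in the same orbit of $\mathrm{GL}_2(\mathbb Z)$, acting by fractional linear transformations \cite{Rie81}. This is therefore also the exact condition for the two theories to be bi-interpretable.
\end{example*}

\section{Three non-examples}\label{s6}

\subsection{Twisting the ultrastructure}

We use an exponentiated form of the quasi-linear map of Kalton and Peck \cite{KP79}. For $n\geq2$ put $\epsilon_n=2\pi/\log n$. For a Hilbert space $Z$, define a map on $Z^n=\CC^n\otimes Z$ by
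\[
\Omega_n(\xi_1,\dots,\xi_n)=\big(\|\xi_1\|^{\ii\epsilon_n}\xi_1,\dots,\|\xi_n\|^{\ii\epsilon_n}\xi_n\big),
\]
where zero coordinates stay zero. This is a norm preserving bijection. It commutes with isometries of $Z$ and, for fixed $n$, with ultraproducts in $Z$. Since $st|\log(s/t)|\leq s^2+t^2$ for $s,t>0$, we have
\begin{equation}\label{almost}
|\langle\Omega_n\xi,\Omega_n\eta\rangle-\langle\xi,\eta\rangle|\leq\epsilon_n(\|\xi\|^2+\|\eta\|^2).
\end{equation}

Let $G_n\subseteq M_n$ be the group of signed permutation matrices, and let $u_n=n^{-1/2}(1,\dots,1)$. Let $R_n\in M_n$ send $e_1$ to $u_n$ and the other basis vectors to zero. As $n^{-\ii\epsilon_n/2}=-1$,
\begin{equation}\label{signs}
\Omega_ng=g\Omega_n\quad(g\in G_n),\qquad\Omega_nR_n=-R_n\Omega_n.
\end{equation}
The group $G_n$ acts irreducibly on $\CC^n$. Averaging over it gives
\begin{equation}\label{average}
\operatorname{dist}(w,\CC1)\leq\max_{g\in G_n}\|wg-gw\|\qquad(w\in M_n).
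\end{equation}

Let $(n_\lambda)_{\lambda\in\Lambda}$ be a countable family of integers $\geq2$ that tends to infinity, and let $\mathcal I$ be the $c_0$-sum of the $M_{n_\lambda}$. Let $A$ and $B$ be unital \Cs-subalgebras of $\prod M_{n_\lambda}$ that contain $\mathcal I$, and suppose that an isomorphism $A/\mathcal I\cong B/\mathcal I$ is given. Each representation of $A$ decomposes as
\[
H=\bigoplus_\lambda(\CC^{n_\lambda}\otimes Z_\lambda)\oplus H_\infty,
\]
where $\mathcal I$ vanishes on $H_\infty$. We call the other summands the \emph{blocks}. The same Hilbert space is then a representation $F(H)$ of $B$, and $F$ is an isomorphism of categories. Fix a subset $\Lambda'\subseteq\Lambda$. Let $\Omega:H\to F(H)$ act as $\Omega_{n_\lambda}$ on the blocks with $\lambda\in\Lambda'$, and as the identity on all other summands.

\begin{lemma}\label{twist}
The formula $\sigma_\mu(\Omega\xi)=(\Omega\xi_i)_i$, for $\xi=(\xi_i)_i\in\int H_i\,d\mu$, defines a unitary that commutes with $\mathcal I$. If all these unitaries commute with $B$, then $(F,\sigma)$ is a complex-linear equivalence of ultracategories.
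\end{lemma}

\begin{proof}
The difference $\langle\Omega\xi,\Omega\eta\rangle-\langle\xi,\eta\rangle$ is a sum over $\lambda\in\Lambda'$. Each term commutes with ultralimits, since a block of an ultraproduct is the ultraproduct of the blocks. By \eqref{almost}, the sum converges uniformly over all representations and all $\xi,\eta$ of bounded norm. Hence
\[
\langle\Omega\xi,\Omega\eta\rangle=\lim_\mu\langle\Omega\xi_i,\Omega\eta_i\rangle .
\]
So $\sigma_\mu$ is well defined and preserves inner products. It is onto, and is therefore a linear unitary. It is the identity on every block, so it commutes with $\mathcal I$.

Naturality holds because $\Omega$ commutes with embeddings, and the axiom for principal ultrafilters is clear. Both sides of \eqref{fubini} send $\Omega((\xi_t)_t)$ to $((\Omega\xi_t)_t)_s$.
\end{proof}

\subsection{An equivalence that comes from no bimodule}

\begin{theorem}\label{exotic}
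Let $A$ be the unitisation of $\bigoplus_{n\geq2}M_n$. Then $\Rep(A)$ has a complex-linear self-equivalence that is not isomorphic, as an ultrafunctor, to $E\otimes_A-$ for any Hilbert bimodule $E$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{twist} with $B=A$ and $\Lambda'=\Lambda$. Suppose that the result is isomorphic to $E\otimes_A-$. Through $\xi\mapsto e\otimes\xi$, each $e\in E$ gives uniformly bounded natural linear maps $v_H:H\to H$, which satisfy
\[
\sigma_\mu\big(v_{\int H_id\mu}(\xi_i)\big)=(v_{H_i}\xi_i).
\]
We can choose $e$ so that $v=1$ on the one-dimensional representation of $A/\mathcal I$. By naturality, $v=1$ on every representation on which $\mathcal I$ vanishes.

Take $H_n=\CC^n$ and a non-principal ultrafilter $\mu$. On $\int H_n\,d\mu$ both $v$ and $\Omega$ are the identity. Thus $(\Omega_n\xi_n)=(v_{H_n}\xi_n)$ for all bounded families, so $\Omega_n-v_{H_n}\to0$ along $\mu$, uniformly on unit balls. By \eqref{signs} and \eqref{average}, the distance from $v_{H_n}$ to the scalars tends to zero. This contradicts $\Omega_ne_1=e_1$ and $\Omega_nu_n=-u_n$.
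\end{proof}

\subsection{Separability is necessary}

\begin{theorem}\label{nonsep}
There are unital \Cs-algebras $A$ and $B$, of density $2^{\aleph_0}$, that are not Morita equivalent and admit a complex-linear equivalence of ultracategories $\Rep(A)\simeq\Rep(B)$.
\end{theorem}

\begin{proof}
We work in $\prod_{n\geq2}(M_n\oplus M_n)$, with blocks labelled $(n,+)$ and $(n,-)$. Let $A$ be generated by $\mathcal I$, all sequences $(g_n,g_n)_n$ with $g_n\in G_n$, and $(R_n,R_n)_n$. Let $B$ be generated in the same way, with $(R_n,-R_n)_n$ in place of the last element.

\emph{The equivalence.} For each non-principal $\mu$, the estimate \eqref{almost} shows that the $\Omega_n$ induce a unitary on $\prod_\mu\CC^n$. By \eqref{signs}, it commutes with every sequence $(g_n)$ and anticommutes with $(R_n)$. Replacing $R_n$ by $-R_n$ therefore does not change the $\mu$-limit of the norms of any $*$-polynomial in these sequences. Hence there is an isomorphism $A/\mathcal I\cong B/\mathcal I$ that matches the generators.

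Apply Lemma~\ref{twist}, with $\Lambda'$ the set of blocks $(n,-)$. Let $a$ be one of the listed generators of $A$ outside $\mathcal I$, and let $b$ be the corresponding generator of $B$. By \eqref{signs}, $\Omega a=b\Omega$ on every representation. So
\[
\sigma_\mu(b\Omega\xi)=(\Omega a\xi_i)_i=b\,\sigma_\mu(\Omega\xi).
\]
Thus the unitaries $\sigma_\mu$ commute with $B$, and we have the equivalence.

\emph{No Morita equivalence.} Suppose that $B\cong qM_r(A)q$ for a full projection $q$. In both algebras $\mathcal I$ is an essential ideal with discrete spectrum, so the blocks are exactly the isolated points of the spectrum. The Morita equivalence therefore matches the blocks bijectively.

For all $a\in M_r(A)$ we have $\|a_{n,+}-a_{n,-}\|\to0$. In particular, for large $n$ the projections $q_{n,+}$ and $q_{n,-}$ are conjugate by unitaries that tend to $1$. The two corresponding blocks of $B$ then have the same dimension $m$, so they are $(m,+)$ and $(m,-)$ in some order. We obtain an infinite set of integers $m$ and unitaries $w_m\in M_m$ such that, along this set,
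\[
\|w_mb_{m,+}w_m^*-b_{m,-}\|\to0\qquad\text{for every }b\in B.
\]
First take $b=(g_m,g_m)_m$, where $g_m\in G_m$ maximises $\|w_mg-gw_m\|$. By \eqref{average}, $\operatorname{dist}(w_m,\CC1)\to0$. Then $b=(R_m,-R_m)_m$ gives $2\|R_m\|\to0$, which is false.
\end{proof}

\subsection{Irreducible representations are not enough}

The next example rests on a phenomenon studied by Akemann and Shultz \cite{AS85}: an operator field can be continuous on the irreducible representations without belonging to the algebra.

\begin{theorem}\label{irred}
There are separable \Cs-algebras $A$ and $B$ that are not Morita equivalent, although their categories of bundles with irreducible fibres are complex-linearly isomorphic, naturally in the base.
\end{theorem}

\begin{proof}
Let $\mathcal I=\bigoplus_{n\geq1}M_{2^n}$. Let $s_n$ be the diagonal matrix with entries $1+j2^{-n}$, $1\leq j\leq2^n$. Let $p_n$ be the projection onto the constant unit vector $u$, and put $s_n'=(1-p_n)s_n(1-p_n)$. Define
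\[
A=\mathcal I+C^*(s),\qquad B=\mathcal I+C^*(s').
\]
The non-zero eigenvalues of $s_n'$ interlace those of $s_n$. So both quotients by $\mathcal I$ are $C[1,2]$, with $s$ and $s'$ mapping to the identity function. This identifies the irreducible representations of the two algebras: they are the blocks and the characters $t\in[1,2]$.

\emph{The bundles agree.} Consider a Hilbert bundle with such fibres, on which $\mathcal I$ acts continuously. We must show that $s$ acts continuously if and only if $s'$ does. Near a fibre given by the $n$th block, all fibres are given by that block, and both operators act as elements of $\mathcal I$. As we approach a character $t$, the index $n$ of any block fibres tends to infinity. It therefore suffices to prove, for a net of vectors $\xi\in\CC^{2^n}$ of norm at most $1$ with $n\to\infty$, that
\[
(s-t)\xi\to0\iff(s'-t)\xi\to0.
\]
We have $s-s'=ps+(1-p)sp$. For $0<\delta<1/2$, let $\chi$ be the spectral projection of $s$ for $[t-\delta,t+\delta]$. Then $\|\chi u\|^2$ tends to a number in $[\delta,2\delta]$.

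If $(s-t)\xi\to0$, then $(1-\chi)\xi\to0$, and so $\limsup\|p\xi\|\leq\sqrt{2\delta}$. As $\delta$ is arbitrary, $p\xi\to0$. Then also $ps\xi\to0$, and hence $(s-s')\xi\to0$.

If $(s'-t)\xi\to0$, applying $p$ gives $p\xi\to0$. Thus $(s-t)\xi-ps\xi\to0$. Applying $\chi$ gives $\sqrt\delta\,\limsup\|ps\xi\|\leq\delta$. Hence $ps\xi\to0$, and $(s-t)\xi\to0$.

\emph{No Morita equivalence.} Since $A$ is unital, a Morita equivalence would give $A\cong qM_r(B)q$ for a full projection $q\in M_r(B)$. Modulo $\mathcal I$, this projection is equivalent to a sum of $m$ copies of the unit of $C[1,2]$, for some $m$. That unit lifts to the projection $(1-p_n)_n\in B$. So $q_n$ has rank $m(2^n-1)$ for all large $n$. As in the previous proof, these ranks are dimensions of blocks of $A$. They must then be powers of $2$, which is impossible.
\end{proof}

\end{document}
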